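# Optimal scaling of the interval in atomic momentum patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standing wave pulses acting on atoms that fill the lowest band of an optical lattice can produce momentum peaks spaced by less than the double recoil momentum. With a fixed number of pulses, the interval decreases at best as $1/T$ with the total duration $T$. We show that at a fixed maximum lattice depth the narrowest possible interval is of order $\ln T/T^2$. A chirped train of on-off pulses reaches this order, with the contrast and the fraction of atoms in the pattern both arbitrarily close to one. Conversely, no modulation of the depth gives a better order. Both bounds are derived analytically, with explicit constants and with all bands included.

## I. INTRODUCTION

A condensate diffracted by an optical lattice (OL) shows momentum peaks separated by $2\hbar k_L$, where $k_L$ is the laser wave vector. Finer structure is possible when the atoms occupy many quasi-momenta. Yang *et al.* [1] filled the S-band, let the atoms evolve freely and applied one standing wave pulse. They observed intervals down to $0.6\hbar k_L$, with a contrast that fell as the number of peaks grew (see also the review [2]). Their pulse times came from a numerical scan, which leaves open how narrow the interval can be for a given duration and depth.

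A narrow interval requires a large separation between interfering paths. Accelerated lattices [3,4] produce such separations, including the symmetric pairs of lattices contained in a modulated standing wave [5–7]. If loss is neglected, continuous acceleration makes the separation grow as $T^2$ [8]. Zener tunneling [9] suggests a logarithmic reduction for constant acceleration, but that is a property of one waveform. Floquet engineering has reached 600 photon recoils [10], and periodic waveforms have antiresonances at which tunneling is strongly suppressed for selected quasi-momenta [11]. These studies treat particular families of waveforms, and do not decide whether an arbitrary waveform can sustain the $T^2$ law.

In this paper we prove that it cannot, and that the optimal interval is of order $\ln T/T^2$. The main new step is a multiscale argument that covers all waveforms, including those that coherently recapture lost atoms. We also prove that this order is attained for the whole band by switching a single standing wave on and off. The sequence builds on symmetric Bloch acceleration [5–7].

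Section II defines the initial state and states the results. In Sec. III we derive the limit on the interval. In Sec. IV we construct the pulse sequence and bound its errors. Section V discusses the consequences and the range of validity.

## II. INITIAL STATE AND MAIN RESULTS

We use the model of Ref. [1]: noninteracting atoms of mass $M$ in the potential $V(t)\cos^2(k_Lx)$, with $0\le V(t)\le V_0$. The units of length, momentum, energy and time are $1/2k_L$, $2\hbar k_L$, $8E_r$ and $\hbar/8E_r$, where $E_r=\hbar^2k_L^2/2M$. Up to a scalar,

$$H=\frac{p^2}{2}+v(t)\cos x,\qquad 0\le v(t)\le v_0=\frac{V_0}{16E_r}.\tag{1}$$

The quasi-momentum $q\in[-\frac12,\frac12)$ is conserved, and the propagator $U_q$ acts on the ladder $p\in q+\mathbb Z$. Initially the S-band states $|S,q\rangle$ at depth $v_0$ are uniformly populated. With $\psi_q(t)=U_q(t,0)|S,q\rangle$, the final momentum distribution is

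$$n(q+m)=|\langle q+m|\psi_q(T)\rangle|^2 .\tag{2}$$

It is even, satisfies $0\le n\le1$, and does not depend on the phases between different $q$. Throughout, $v_0$ is fixed, $T\to\infty$, $\Lambda=\ln T$, and $C$ denotes constants independent of $T$ and of the waveform.

**Limit on the interval.** For every fixed window $|p|\le p_w$, uniformly over all waveforms,

$$W\equiv\int_{-p_w}^{p_w}|n'(p)|\,dp\le\left[\frac{\pi A}{32}+o(1)\right]\frac{v_0^2T^2}{\ln T},\qquad A=3+2\sqrt2 .\tag{3}$$

**Attainable pattern.** Let $0<w\le\min(v_0/\pi,1/5)$, $0<\gamma'<\frac\pi2w^2(1-2w^2)$ and $\epsilon>0$. For all large $T$ there is a pulse sequence with $v(t)\in\{0,v_0\}$ such that

$$\int\left|n(p)-\mathbb 1_{|p|<1}\cos^2[\Theta p+\varphi(p)]\right|dp<\epsilon,\qquad \Theta=\left[\frac{\gamma'}4+o(1)\right]\frac{T^2}{\ln T}.\tag{4}$$

The phase $\varphi$ is piecewise continuous. It is independent of $T$ apart from an additive constant on each piece.

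Suppose a pattern has $K$ peaks between $\pm2\hbar k_L$, each exceeding both adjacent valleys by at least $h$, with $0<h<1$. Its mean interval is $\Delta p=4\hbar k_L/K$, and $W\ge2hK$. Conversely, Eq. (4) gives $K\ge[1-O(\epsilon)]2\Theta/\pi$, because a period without such a peak and valley contributes a fixed fraction of its length to the error.

For $V_0\le10E_r$, which includes the depth used in Ref. [1], we may take $w=v_0/\pi$. The smallest interval attainable in a long physical duration $\mathcal T$ then obeys

$$55\,h\;\le\;\frac{\Delta p_{\min}}{\hbar k_L}\,\frac{(V_0\mathcal T/\hbar)^2}{\ln(E_r\mathcal T/\hbar)}\;\le\;690 .\tag{5}$$

The two numbers are rounded from $1024/\pi A$ and $64\pi^2/0.92$. At any larger fixed depth, Eqs. (3) and (4) give the same order in $T$.

The quantity $W$ is controlled by the momenta reached during the sequence. Since $\partial_qH=p$,

$$\partial_q\psi_q(T)=U_q(T,0)\,\partial_q|S,q\rangle-i\int_0^TU_q(T,t)\,p\,\psi_q(t)\,dt .$$

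Subtracting a real number $z_q(t)$ from $p$ adds an imaginary multiple of $\psi_q(T)$, which does not affect $n'$. With $P_w$ the projector on the window, the Schwarz inequality gives

$$W\le C+2\int dq\int_0^Tdt\,\big\|P_wU_q(T,t)[p-z_q(t)]\psi_q(t)\big\| .\tag{6}$$

A rectangular pulse conserves $\langle H\rangle$, so it changes the kinetic energy by at most $2v_0$. Hence $l$ pulses give $W\le C\sqrt l\,T$. Equation (4) therefore improves on every sequence with a fixed number of pulses by a factor of order $T/\ln T$.

## III. THEORY FOR THE LIMIT ON THE INTERVAL

Let $P_{\le a}$ and $P_{\ge b}$ be momentum projectors. The anti-Hermitian part of $e^pHe^{-p}$ has norm $|v|\sinh1$. The propagator over a time $\tau$ thus satisfies

$$\|P_{\ge b}UP_{\le a}\|\le e^{1.2v_0\tau-(b-a)},\tag{7}$$

and the same holds for downward transfer. This allows the momentum to grow linearly in time. We show that, averaged over $q$, its growth is slower by a factor $\ln T$.

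*Nonresonant terms.* We first derive an averaging estimate that is also used in Sec. IV. Pass to a moving frame by

$$y=x-\theta(t),\qquad \nu=\dot\theta,\qquad \psi(x)=e^{i\nu y+\frac i2\int\nu^2dt}\phi(y).$$

Suppose that the Hamiltonian in this frame is $H_1+H_f$, where

$$H_1=\frac{p^2}2+\dot\nu y+[u(t)e^{iy}+\text{h.c.}],\qquad H_f=f(\theta)e^{iy}+\text{h.c.}$$

Here $\nu\ge6$, the functions $u$, $\dot\nu$ and $f$ are bounded, and $f=\sum_{m\ne0}f_me^{im\theta}$ with $|f_m|\le C/|m|$.

Take a smooth function $\chi$ equal to 1 on $[-\frac13,\frac13]$ and to 0 outside $[-\frac12,\frac12]$. With $k=p+\frac12$, define

$$S=e^{iy}s+\text{h.c.},\qquad s=\chi(k/\nu)\sum_{m\neq0}\frac{f_me^{im\theta}}{i(k+m\nu)},\qquad H_\chi=e^{iy}\chi(k/\nu)f+\text{h.c.}$$

Then $s=O(\nu^{-1})$, $\partial_ks=O(\nu^{-2})$ and $\dot S+i[p^2/2,S]=H_\chi+O(\nu^{-2})$. The commutators of $S$ with $y$, $e^{\pm iy}$ and $H_\chi$ are $O(\nu^{-2})$ in operator norm. It follows that

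$$e^{iS}(i\partial_t-H_1-H_f)e^{-iS}=i\partial_t-H_1-(H_f-H_\chi)+O(\nu^{-2}).$$

The operator $H_f-H_\chi$ vanishes on momenta $|p|\le\nu/4$. By Duhamel's formula, a trial state $\phi(t)$ of bounded norm differs from the exact solution with the same initial value by at most

$$\frac C{\nu_{\min}}+\int dt\left[\|(i\partial_t-H_1)\phi\|+\frac C{\nu^2}+C\|P_{|p|>\nu/4}\phi\|\right].\tag{8}$$

*A sum rule.* Call the midpoint $\omega$ of two adjacent ladder momenta a *cut*. Each real $\omega$ is a cut for exactly one $q$. For a time interval $I$ let $B(\omega)=P_{>\omega}U(I)P_{<\omega}$. For any bounded real $v(t)$,

$$-\int_0^\infty\ln\left(1-\|B(\omega)\|^2\right)d\omega\le\frac\pi4\int_Iv^2dt .\tag{9}$$

This is a multilevel form of the Zakharov–Shabat trace inequality [12,13]. Related determinant formulas appear in Refs. [14,15]. We include a derivation for completeness.

Keep equally many levels on both sides of the cut, and fill the lower ones with auxiliary fermions. Measured from the energy of this sea, their Hamiltonian is $\omega\hat N+H'(t)$. Here $H'$ is Hermitian and independent of $\omega$, and $\hat N=0,1,2,\dots$ is the total momentum gained. The sea is the only state with $\hat N=0$. It couples only to the unique state with $\hat N=1$, with amplitude $u=v/2$.

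The survival amplitude $d(\omega)$ of the sea is therefore entire, and $|d|\le1$ for $\operatorname{Im}\omega\le0$. At $\omega=-i\xi$ with $\xi\to\infty$, the excited components are $O(1/\xi)$. The $\hat N=1$ component equals $-i\int^te^{-\xi(t-t')}u(t')dt'+O(\xi^{-2})$. Hence $d(-i\xi)=1-\xi^{-1}\int_Iu^2dt+o(\xi^{-1})$. The Poisson–Jensen inequality

$$\ln|d(-i\xi)|\le\frac1\pi\int\frac{\xi\ln|d(\omega)|}{\omega^2+\xi^2}\,d\omega$$

then gives $-\int\ln|d|^2d\omega\le2\pi\int_Iu^2dt$.

For real $\omega$ we have $|d|^2=\det(1-B^\dagger B)\le1-\|B\|^2$. Also $|d|$ is even, by parity and because complementary principal minors of a unitary matrix have equal modulus. The truncated propagators converge strongly, so Fatou's lemma gives Eq. (9).

The constant part of $v$ can be removed for fast atoms. Put $p_0=T^{3/4}$, and let $\omega>p_0$ and $\Lambda\le|I|\le T^{0.71}$. By Eq. (7), only momenta within $C|I|\ll\omega$ of the cut matter. Apply Eq. (8) with $\theta=\omega t$ and $f=v_0e^{i\theta}/4$. It shows that replacing $v$ by $v-v_0/2$ changes $\|B\|$ by $O(T^{-3/4})$.

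Call a cut $\lambda$-*open* if $1-\|B\|^2\le e^{-\lambda}$. Let $O_\lambda(I,q)$ count the open cuts above $p_0$. For $T^{-0.1}\le\lambda\le0.3\Lambda$, Eq. (9) applied to $v-v_0/2$ yields

$$\int O_\lambda(I,q)\,dq\le[1+o(1)]\frac{\Gamma|I|}\lambda,\qquad\Gamma=\frac{\pi v_0^2}{16}.\tag{10}$$

*Comparison of time scales.* Equation (10) does not by itself limit the transport, since atoms left behind at a cut may be recaptured. Recapture, however, needs a second route through the same momenta. We count such routes on a hierarchy of time scales.

Let $J=\lceil(\ln\Lambda)^2\rceil$ and $\tau_0=\Lambda^4$, and define

$$\begin{gathered}\lambda_j=(\sqrt2-1)(\Lambda-\sqrt\Lambda)\,2^{-(J-j)/2},\qquad L_j=\lceil\Lambda^4e^{\lambda_j}\rceil,\qquad\tau_{j+1}=L_j\tau_j,\\ \varepsilon_j=\tau_j^2T^{-4},\qquad\beta_j=(j+1)\tau_j/\Lambda^2 .\end{gathered}\tag{11}$$

For large $T$ we have $\tau_J\le Te^{-\sqrt\Lambda/2}$ and $\tau_{J-1}\le T^{0.71}$. Equation (10) thus applies to each pair $(\tau_j,\lambda_j)$ with $j<J$.

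Fix $q$ and a time block $I$ of length $\tau_j$. A ladder interval $[a,b]$ with $p_0\le a<b$ is *crossed* in $I$ if $\|P_{\ge b}U(I)P_{\le a}\|>\varepsilon_j$. Its subintervals are then crossed too, and $b-a\le C\tau_j$ by Eq. (7). Let $\Phi_j(I)\ge0$ be the supremum of $\sum(b-a-\beta_j)$ over finite families of crossed intervals with disjoint interiors.

We claim that a block $I$ of length $\tau_{j+1}$, divided into sub-blocks $I_1,\dots,I_L$ with $L=L_j$, satisfies

$$2\Phi_{j+1}(I)\le\sum_{k=1}^L\left[\Phi_j(I_k)+O_{\lambda_j}(I_k)\right].\tag{12}$$

To prove this, let $[a,b]$ be crossed in $I$ and write $U_k=U(I_k)$. We define a front and a rear:

- Set $p_0^+=a$. Let $p_k^+$ be the largest point $\le b$ for which $[p_{k-1}^+,p_k^+]$ is crossed in $I_k$, or $p_{k-1}^+$ if there is none.
- Set $p_L^-=b$. Let $p_{k-1}^-$ be the smallest point $\ge a$ for which $[p_{k-1}^-,p_k^-]$ is crossed in $I_k$, or $p_k^-$ if there is none.

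Put $P_k^+=P_{\le p_k^+}$, except that $P_k^+=1$ if $p_k^+=b$. Likewise put $P_k^-=P_{\ge p_k^-}$, except that $P_k^-=1$ if $p_k^-=a$. By construction,

$$\|(1-P_k^+)U_kP_{k-1}^+\|\le\varepsilon_j,\qquad\|P_k^-U_k(1-P_{k-1}^-)\|\le\varepsilon_j .$$

Define $X_0=P_0^+P_0^-$ and $X_k=P_k^+P_k^-U_kX_{k-1}$. Induction on $k$ gives $\|P_k^-U_k\cdots U_1P_0^+-X_k\|\le2k\varepsilon_j$. Therefore

$$\|X_L\|\ge\varepsilon_{j+1}-2L\varepsilon_j\ge T^{-4}.\tag{13}$$

In particular no $X_k$ vanishes, so $p_k^-\le p_k^+$ for all $k$. Both the front and the rear therefore travel the entire distance from $a$ to $b$.

In sub-block $k$ their two steps overlap if $p_{k-1}^+<p_k^-$. Every cut $\omega$ in the overlap satisfies $\|X_k\|\le\|B(\omega)\|\,\|X_{k-1}\|$. If one of these cuts is not $\lambda_j$-open, the norm is multiplied by at most $(1-e^{-\lambda_j})^{1/2}$. By Eq. (13), this happens in at most $8\Lambda e^{\lambda_j}$ sub-blocks. The total length of the overlaps is thus at most $O_{ab}+C\Lambda e^{\lambda_j}\tau_j$, where $O_{ab}$ counts the open cuts in $[a,b]$ over all sub-blocks.

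The intervals $[p_{k-1}^-,\min(p_k^-,p_{k-1}^+)]$ and $[p_{k-1}^+,p_k^+]$ have disjoint interiors. Each is crossed in $I_k$ or is a single point. Their lengths, together with that of the overlap, add up to the two steps. Summing over $k$ gives

$$2(b-a)\le\sum(\text{length}-\beta_j)+2L\beta_j+O_{ab}+C\Lambda e^{\lambda_j}\tau_j,$$

where the sum runs over those intervals that are not single points. Since $\beta_{j+1}-L\beta_j\ge\Lambda^2e^{\lambda_j}\tau_j$, the second and fourth terms together are at most $2\beta_{j+1}$. All the intervals lie inside $[a,b]$, so summing over a disjoint family proves Eq. (12).

*The shortest scale.* A rough bound on $\Phi_0$ is enough. In a block $[t_0,t_0+\tau_0]$, call a cut *quiet* if $|\int_{t_0}^tv(t')e^{i\omega t'}dt'|\le1/\tau_0$ for all $t$ in the block. A cut that is not quiet exceeds half this threshold at one of $C\tau_0^2$ equally spaced times. By Parseval's identity, such cuts have total measure at most $C\tau_0^5$.

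Suppose that all cuts in $[a,b]$ are quiet. In the interaction picture, weight the state by $e^{\min(b,\max(p,a))}$. The weighted state obeys $i\dot\phi=(H_{\rm out}+\dot Z)\phi$. Here $H_{\rm out}$ is Hermitian and contains the couplings outside $[a,b]$, while $Z(t_0)=0$ and $\|Z\|\le C/\tau_0$.

The state $(1+iZ)\phi$ evolves under $H_{\rm out}+O(1/\tau_0)$, so its norm stays bounded during the block. Hence $\|P_{\ge b}UP_{\le a}\|\le Ce^{-(b-a)}$, and a crossed interval cannot contain $5\Lambda$ consecutive quiet cuts. It follows that

$$\int\Phi_0\,dq\le C\Lambda\tau_0^5=C\Lambda^{17}\tau_0 .$$

Iterating Eq. (12) and using Eq. (10), we find

$$\frac1{\tau_J}\int\Phi_J\,dq\le C2^{-J}\Lambda^{17}+[1+o(1)]\,\Gamma\sum_{j<J}\frac{2^{-(J-j)}}{\lambda_j}\le[A+o(1)]\frac\Gamma\Lambda .\tag{14}$$

*Growth of the momentum.* Follow a front from just above $p_0$ through successive blocks of length $\tau_J$. In each block it advances by at most $\Phi_J+\beta_J$, and an amplitude of at most $\varepsilon_J$ escapes beyond it. An incomplete last block adds $C\tau_J$ by Eq. (7). For $t\le T$ we obtain a position $R(q,t)\le CT$ with

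$$\|P_{>R(q,t)}U_q(t,0)P_{\le p_0}\|\le2T^{-2},\qquad\int R(q,t)\,dq\le\frac{A\Gamma t}\Lambda+o\!\left(\frac T\Lambda\right).\tag{15}$$

By parity, the lower limit of the momentum is $-R(-q,t)$. For $t\le T/2$ choose $z_q(t)$ midway between the two limits. Then

$$\|(p-z_q)\psi_q(t)\|\le\tfrac12[R(q,t)+R(-q,t)]+o(1).$$

The tails beyond $CT$ are controlled by Eq. (7), and the part of $|S,q\rangle$ beyond $p_0$ is exponentially small.

For $t>T/2$ we bound $\|(p-z_q)U_q(T,t)^\dagger P_w\|$ instead. Since $H$ is real in the momentum basis, $U_q(T,t)^\dagger$ is the complex conjugate of the propagator of the reversed waveform. Equation (15) applies to it with elapsed time $T-t$. Inserting both halves in Eq. (6) gives

$$W\le4\int_0^{T/2}\frac{A\Gamma t}\Lambda\,dt+o\!\left(\frac{T^2}\Lambda\right),$$

which is Eq. (3).

## IV. PULSE SEQUENCE FOR PATTERNS WITH THE OPTIMAL SCALING

The sequence splits each atom into two packets, carries them apart in two running lattices, and recombines them.

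For the transport, set $v=v_0$ when $\theta(t)$ is within $\alpha$ of a multiple of $2\pi$, and $v=0$ otherwise. Choose $\alpha$ so that $v_0\sin\alpha=\pi w$. In the frame $y=x-\theta$ the Hamiltonian has the form used for Eq. (8), with

$$H_1=H_0+\dot\nu y,\qquad H_0=\frac{p^2}2+w\cos y,\qquad f=\frac{ve^{i\theta}-w}2 .$$

One packet rides in this lattice. The other rides in its mirror image.

*The tunneling exponent.* Let $\kappa(e)\ge0$ be the imaginary part of the quasi-momentum of $H_0$ at energy $e$. Define

$$\gamma_m=2\int_{\text{gap }m}\kappa\,de,\qquad\gamma=\gamma_1-\sum_{m\ge2}\gamma_m .$$

We use the Parseval identity for Hill operators [16]. For $-d^2/ds^2+Q(s)$ with period 1, zero mean and discriminant $\Delta$, the actions $I_m=\frac2\pi\int_{\text{gap }m}\operatorname{arccosh}|\Delta/2|$ satisfy $\sum_m2\pi mI_m=\frac12\int_0^1Q^2ds$. In our units this reads $\sum_mm\gamma_m=\pi w^2/2$. Consequently $\gamma\ge\frac32\gamma_1-\frac\pi4w^2$.

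To bound $\gamma_1$, put $u=w/2\le0.1$ and $z=\frac12(\frac12+i\kappa)^2-e$. The Fourier recurrence has a real solution $e^{-\kappa y}\sum_mc_me^{i(m+1/2)y}$ when $|z-u^2G_1|=u$, where

$$G_m^{-1}=z+\tfrac12m(m+1)+2im\operatorname{Im}z-u^2G_{m+1}.$$

For $|z|\le0.12$ this continued fraction gives

$$|G_2|\le0.35,\quad|G_1|\le1.141,\quad|\partial_{\operatorname{Re}z}G_1|\le1.31,\quad|\partial_{\operatorname{Im}z}G_1|\le3.92 .$$

The map $z\mapsto z-u^2G_1$ is therefore injective there, and its image contains the disk of radius $u$. Its Jacobian is at most $(1+1.31u^2)(1+3.92u^2)\le1+\frac43w^2$.

The preimage of that disk is bounded by the curves $\pm\kappa(e)$ of the first gap. Its area is $\gamma_1/2$, because the map $(e,\kappa)\mapsto z$ halves areas. Thus $\gamma_1\ge\frac\pi2w^2(1-\frac43w^2)$, and

$$\gamma\ge\frac\pi2w^2(1-2w^2)>\gamma' .\tag{16}$$

*Transport of the whole band.* Let $|w,q\rangle$ be the lowest Bloch states of $H_0$. Let $\nu$ change at a small constant rate $\pm F$ between integers $N_1<N_2\le e^{\gamma'/F}$, taking a time $t$. We show that the exact propagator $\mathcal U$ in the moving frame obeys

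$$\left(\int dq\,\big\|(\mathcal U-e^{-iEt})|w,q\rangle\big\|^2\right)^{1/2}\le C\left(F+\frac1{FN_1}\right),\tag{17}$$

with $E$ independent of $q$. We may assume $N_1>1/F$, since the bound is otherwise trivial. The trial state is a truncated Wannier–Stark state [9]. We construct it for the rate $+F$, and reflect it in $y$ for the rate $-F$.

Let $(e_1,e_2)$ be the first gap. Fix an energy $e_0$ inside the lowest band and a small $\eta>0$. Choose $y_1\in2\pi\mathbb Z$ with $e_0-Fy_1=e_2-\eta+O(F)$. Consider $H_0+Fy$ on $[y_1,\infty)$. At $y_1$ require $(\phi,\phi')$ to lie along the expanding eigenvector of the one-period transfer matrix of $H_0$ at energy $e_2-\eta$.

This problem is self-adjoint and has a discrete spectrum. A Bloch wave of energy $e_0$, cut off smoothly over a width $F^{-1/2}$ around $y=0$, has residual $O(\sqrt F)$. So there is an eigenvalue $E=e_0+O(\sqrt F)$. Normalize its eigenfunction $\phi$ and continue it to the left of $y_1$ as a solution of the differential equation. We estimate it in three ranges of the local energy $e=E-Fy$.

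(i) For $e_1+\eta<e<e_2-\eta$, the transfer matrices are uniformly hyperbolic and change by $O(F)$ per period. The solution stays in a narrow cone around the expanding direction, and grows to the right by $e^{2\pi\kappa+o(1)}$ per period. The normalization then bounds $|\phi|^2+|\phi'|^2$ at $y_1$ by $\exp\{-[2\int_{e_1+\eta}^{e_2-\eta}\kappa\,de-o(1)]/F\}$.

(ii) For $e_2-\eta<e<e_*$, with $e_*$ large and fixed, $m$ periods at a frozen energy amplify a solution by at most $Cme^{2\pi m\kappa}$. For fixed $m$ the true transfer matrix differs from the frozen one by $O(F)$. Taking $m$ large, the squared amplitude grows to the left by at most $\exp\{[2\int_{e_2-\eta}^{e_*}\kappa\,de+o(1)]/F\}$.

(iii) For $e>e_*$, put $k^2=2(e-w\cos y)$, $\xi=\int k\,dy$ and $\tilde\phi=k^{1/2}\phi$. The equation becomes $\tilde\phi_{\xi\xi}+[1+O(k^{-4})]\tilde\phi=0$. Hence $\ln(\tilde\phi^2+\tilde\phi_\xi^2)$ changes by at most $C\int k^{-3}dy\le C/(F\sqrt{e_*})$.

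Fix $\gamma''\in(\gamma',\gamma)$, and take $\eta$ small and $e_*$ large. For small $F$, the three estimates give

$$k|\phi|^2+|\phi'|^2/k\le r^2\equiv e^{-\gamma''/F}\tag{18}$$

in range (iii), and $|\phi|^2+|\phi'|^2\le r^2$ in range (ii).

Choose $\delta\in(0,1)$ with $(1+\delta)\gamma'<\gamma''$, and let $D=\nu^{1-\delta}$. The trial state is $e^{-iEt}\zeta(Fy/D^2)\phi(y)$, where the smooth step $\zeta$ is 0 below $-2$ and 1 above $-1$. By Eq. (18), its tail to the left of $y_1$ has norm $O(r\sqrt{D/F})$. Its residual under $i\partial_t-H_1$ comes only from the cutoff, and is $O(r\sqrt{F/D})$. The time integral of the residual is $O(rF^{-1/2}N_2^{(1+\delta)/2})$. Both this integral and the tail are exponentially small in $1/F$.

Repeated differentiation of the stationary equation bounds the norm of $p^m$ acting on the trial state by $C_mD^m$. Taking $m\ge2/\delta$, the part with $|p|>\nu/4$ has norm $O(\nu^{-2})$. Equation (8) therefore bounds the total error by $C/(FN_1)$ plus an exponentially small term.

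It remains to pass from this one state to the whole band. Let $\phi_c$ be $\phi$ cut off smoothly just before $e$ reaches the midgap energy $\bar e$. Up to the factor $e^{-iEt}$, it is exponentially close to the trial state. Its residual $\rho=(H_0+Fy-E)\phi_c$ is also exponentially small.

Let $\Pi$ project on the lowest band, and put $\tilde e(y)=\min(E-Fy,\bar e)$, which equals $E-Fy$ on the support of $\phi_c$. The resolvent formula for $\Pi$ gives $[\Pi,\tilde e]=O(F)$. On the range of $1-\Pi$ we have $H_0-\tilde e\ge e_2-\bar e$. Hence $\|(1-\Pi)\phi_c\|=O(F)$.

Since $y=i\partial_p$, the quasi-momentum components obey $F\,|\partial_q\|\phi_{c,q}\|^2|\le2\|\phi_{c,q}\|\|\rho_q\|$. Their weights are thus uniform up to an exponentially small error. So $|w,q\rangle$ has weight at least $1/2$ in $\phi_c$, except on a set of $q$ of measure $O(F^2)$. Finally, $\mathcal U$ conserves $q$ because $N_2-N_1$ is an integer. This proves Eq. (17).

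Now start from a large integer $\nu=N_0$. Raise $\nu$ in stages $N\to N^2$, with $F=N^{-1/2}$, until it exceeds $\Lambda^2$. These stages take a time $O(\Lambda^5)$, and their errors sum to $O(N_0^{-1/2})$. Continue with

$$F=\gamma'/\Lambda\quad\text{up to}\quad\nu=\lfloor F(T/2-\Lambda^6)\rfloor\le e^{\gamma'/F},\tag{19}$$

which adds an error $O(1/\Lambda)$. Then lower $\nu$ to $N_0$ through the same stages. The lattice is displaced by $[1+o(1)]FT^2/4$, which is the value of $\Theta$ in Eq. (4).

*Loading.* The remaining steps have durations independent of $T$. We use a fact that follows term by term from the Dyson series. If uniformly bounded couplings have time integrals that converge uniformly on a fixed interval, then the propagators converge on every state. In particular, rapid on-off switching reproduces any $v(t)\in[0,v_0]$ to any accuracy, so intermediate depths may be used in these steps.

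At $\nu=N_0$, ramp the amplitude of the pulse train from zero to its full value in a time $t_1$. As $N_0\to\infty$, the potential in the moving frame acts as a ramp of $w\cos y$. For large $t_1$, the adiabatic theorem takes the plane wave $|q+N_0\rangle$ to $|w,q\rangle$ for every $|q|<\frac12$. The opposite ramp unloads the atoms after the transport.

The adiabatic phases are even in $q$. Let $\Theta$ be the total change of $\theta$ from loading to unloading. Returning to the laboratory frame and using parity, we find that these steps and the transport act as

$$|q\pm N_0\rangle\to e^{i\vartheta(q)}e^{\mp iq\Theta}|q\pm N_0\rangle,\tag{20}$$

with the same phase $\vartheta(q)$ for both packets.

*Splitting and recombination.* The sequence begins by lowering the initial OL adiabatically, so that $|S,q\rangle\to|q\rangle$. We then apply the weak chirp

$$v=2\mu g\,(1+\cos\theta),\qquad\theta=\mu^2t^2/2,\qquad0\le\nu\le N_0,\tag{21}$$

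where $g$ takes one constant value for $\nu<\frac12$ and another for $\nu>\frac12$. For irrational $q$ and $\mu\to0$, the evolution reduces to separate Landau–Zener crossings. The levels $p$ and $p+1$ are exchanged at $\nu=|p+\frac12|$, with probability $1-e^{-\pi g^2/2}$.

To justify this reduction, surround each crossing by a window of half-width $\ell\mu$ in $\nu$. Inside a window, use the time variable $\mu t$. The integrals of the nonresonant couplings tend to zero, which leaves the Landau–Zener equation on $[-\ell,\ell]$.

Between the windows, dress $|p\rangle$ to first order in $\mu$ and include its second-order energy shift in the phase. If $s$ is the distance of $\nu$ from the nearest resonance of $p$, the residual has two parts:

- A part of size $O(\mu^3/s^2)$, whose time integral is $O(1/\ell)$.
- Terms $O(\mu^2/s)\,e^{im\theta}|p+\sigma\rangle$ with $\sigma\in\{0,\pm2\}$, $|m|\le2$ and $(\sigma,m)\neq(0,0)$.

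The latter terms are resonant at finitely many values of $\nu$. For irrational $q$, none of these coincides with a first-order resonance of $p$. Neighborhoods of width $\sqrt\mu$ around them contribute $O(\sqrt\mu)$. The rest tends to zero after an integration by parts, since the interaction-picture propagator changes at a rate $O(\mu)$. Letting $\mu\to0$ and then $\ell\to\infty$ proves the reduction.

Take $g^2=2\ln2/\pi$ for $\nu<\frac12$, and a large $g$ afterwards. For $0<q<\frac12$, the crossing at $\nu=\frac12-q$ splits $|q\rangle$ equally between $q$ and $q-1$. The later crossings carry the first part up the ladder and the second part down. The propagator $Y$ of the chirp thus gives, to any desired accuracy,

$$Y|q\rangle=\frac{e^{i\alpha_+(q)}|q+N_0\rangle+e^{i\alpha_-(q)}|q-N_0\rangle}{\sqrt2}.$$

It maps $|q-1\rangle$ to the orthogonal combination. The phases $\alpha_\pm$ are independent of $T$. They are piecewise continuous, because the matrix elements of $Y$ are analytic in $q$.

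After the step (20), apply the chirp reversed in time. Its propagator is the transpose of $Y$, so

$$n(q)=\cos^2[q\Theta+\alpha_-(q)-\alpha_+(q)],\qquad n(q-1)=1-n(q).\tag{22}$$

Together with $n(-p)=n(p)$, this is the pattern in Eq. (4).

All steps are unitary and conserve $q$, so their root-mean-square errors over $q$ add. Convergence for almost every $q$ implies convergence in this norm. Given $\epsilon$, we choose $t_1$, then $N_0$, then the large value of $g$, then $\mu$, and then the initial ramp time and the switching rate. These steps fit into the time left unused in Eq. (19). Any remaining time is spent with the OL off, which does not change $n$. Taking $T$ large completes the proof of Eq. (4).

## V. DISCUSSION AND CONCLUSION

A smooth nonuniform occupation of the band multiplies the pattern by a fixed envelope and changes only the constants. Equation (15) also limits large momentum transfer itself. For a cloud with a fixed, bounded quasi-momentum density, transferring $N$ double recoils to a fixed fraction of the atoms takes a time at least of order $N\ln N$, for every depth modulation. The bound is an average over $q$. It allows suppressed loss at selected quasi-momenta, as found in Ref. [11], but such suppression cannot change the scaling over a fixed momentum width.

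The results have three limitations. The order of the optimal interval is determined, but the constants in Eq. (5) differ by a factor of about 12 at full contrast. The estimates are asymptotic, and do not give the duration at which the new sequence first outperforms a single pulse. The model omits interactions, external confinement, photon scattering and the finite switching speed, and no experiment or simulation is reported here.

In conclusion, the narrowest interval that a standing wave of bounded depth can produce from a filled S-band is of order $\ln T/T^2$, compared with at best $1/T$ for a fixed number of pulses. A chirped on-off sequence attains this order with nearly full contrast and nearly all of the atoms, and no other depth modulation improves on it.
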